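\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\G}{\mathscr{G}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bul}{\par\noindent$\bullet$ }

\title{Projective Extension of an Incidence Plane\\
and the Law of Excluded Middle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Mandelkern has constructed, for every incidence plane, an
extension satisfying some of Heyting's axioms for a projective plane.
We show that all the axioms can be obtained except cotransitivity and
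the triangle axiom, and that neither of these can be added: the first
yields the weak law of excluded middle, and the second the full law.
This holds even when only distinct lines are required to meet. We also
give one explicit translation plane which extends to a projective plane
if and only if LPO holds. The extension problem of Heyting and van Dalen
thus has a negative solution.
\end{abstract}

\noindent{\small MSC: primary 51A45; secondary 03F65, 51A40}

\noindent{\small Keywords: Projective extension; Apartness; Translation
plane; Omniscience principle}

\section*{Introduction}

Classically, every affine plane lies in a projective plane. We show that
for planes with an apartness relation this statement is equivalent to
the law of excluded middle, and we establish a part of it that remains
constructively true.

\emph{Background.} Heyting [H59] and van Dalen [D63] studied an extension
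whose points are determined by pairs of distinct lines. They did not
obtain, for general planes, the axiom that distinct lines of the
extension meet. Mandelkern [M13] showed that a cotransitive extension of
$\R^2$ cannot supply a common point for two \emph{arbitrary} lines. The
main theorem of [M14] therefore gives up cotransitivity. It states that
every incidence plane has an extension, with a tight inequality, in which
two distinct points lie on exactly one line and any two lines meet.

\emph{The extension problem.} The obstruction in [M13] depends on lines
not known to be distinct. Heyting's axiom concerns only distinct lines,
and homogeneous coordinates extend $\R^2$ to a plane satisfying all his
axioms. These results thus leave open whether every incidence plane has
such an extension, and whether distinct lines always meet in Heyting's
own construction.

\emph{Results.} Every incidence plane has an extension satisfying all of
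Heyting's axioms other than cotransitivity and the triangle axiom, in
which any two points are joined and any two lines meet
(Theorem~\ref{general}). This strengthens the theorem of [M14]. Our main
results show that neither missing axiom can be added. Adding the triangle
axiom, or both axioms, gives a statement equivalent to the law of
excluded middle (Theorem~\ref{lem}). Adding cotransitivity alone implies
the weak law of excluded middle (Theorem~\ref{wlem}). No assumption is
made on how the extension is obtained; it need not even have a line at
infinity.

\emph{A single counterexample.} We construct a translation plane $\T$,
with points in $\R^4$, that extends to a projective plane exactly when
LPO holds (Theorem~\ref{single}). In intuitionistic and in recursive
mathematics it therefore has no projective extension. The plane $\T$ is
also an affine plane in Heyting's sense, and LPO follows if distinct lines
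meet in its Heyting extension (Theorem~\ref{heyting}).

\emph{Methods and related work.} The general extension is an instance of
the familiar double-negation completion. The counterexamples adapt two
classical constructions, the translation planes of Andr\'e [A54] and the
free completion of Hall [Ha43]. Eisele [E90] solved the analogous problem
for topological planes negatively. For the extension problem for
Klingenberg planes see [Ma79], and for constructive planes over local
rings see [K16].

\emph{Logical setting.} We work informally in Bishop's mathematics
[BB85], [BR87]. As in [M14], a subset may be defined by a condition that
we cannot decide.

\section{Preliminaries}

A statement $S$ is \emph{stable} if $\neg\neg S$ implies $S$. In proving
a stable statement one may assume finitely many instances of excluded
middle. The symbol $\ne$ denotes a given inequality, which may be stronger
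than the negation of equality.

\begin{defn}~
\bul A \emph{geometry} is a set of points with a family of subsets called
lines. The points carry a symmetric inequality which is \emph{tight}:
$P=Q$ if and only if $\neg(P\ne Q)$.
\bul It is \emph{cotransitive} if $P\ne Q$ implies, for every point $X$,
that $X\ne P$ or $X\ne Q$.
\bul A point $P$ lies \emph{outside} $l$, written $P\notin l$, if it is
distinct from every point of $l$. Two lines are \emph{distinct} if a point
of one lies outside the other. They \emph{intersect} if they are distinct
and have a common point, and are \emph{parallel} if they do not intersect.
\end{defn}

\emph{Affine axioms.} An \emph{incidence plane} is a cotransitive geometry
satisfying the following axioms of [M07].
\begin{itemize}
\item[G1.] Two distinct points $P,Q$ lie on a unique line $\overline{PQ}$.
\item[G2.] Each line has a unique parallel through each point.
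\item[G3.] There are points $A\ne B$ and a point $C\notin\overline{AB}$.
\item[L1.] If $l$ and $m$ intersect at $P$, and $Q\ne P$, then $Q\notin l$
or $Q\notin m$.
\item[L2.] If $l$ and $m$ intersect, every line intersects $l$ or $m$.
\end{itemize}
We use these consequences from [M07, Section 2]. Every line has two
distinct points. If $\neg(P\notin l)$, then $P\in l$. Inequality of lines
is tight and cotransitive. Parallelism is an equivalence relation, and a
line intersecting $l$ intersects each parallel to $l$. If two parallel
lines are distinct, each point of one lies outside the other.

Apart from consequences of these axioms, and the presence of enough points
on each line, the affine system of [H59] requires the following.
\begin{itemize}
\item[H.] If $l\ne m$ and $P\notin l$, there is a line $n$ through $P$
with $l\cap n=l\cap m$.
\end{itemize}

\emph{Projective axioms.} The projective axioms of [H59] are these.
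\begin{itemize}
\item[P1.] Two distinct points lie on a line.
\item[P2.] Two distinct points lie on at most one line.
\item[P3.] Two distinct lines have a common point.
\item[P4.] (\emph{Triangle axiom.}) If $A\ne B$ and $C\notin\overline{AB}$,
then $B\notin\overline{AC}$.
\item[P5.] There are two distinct points. Every line contains three
mutually distinct points, and has a point outside it.
\end{itemize}
The point in P3 is unique, by P2 and tightness.

\begin{defn}~
\bul A \emph{weak projective plane} is a geometry satisfying P1--P3. A
\emph{projective plane} is a cotransitive geometry satisfying P1--P5.
\bul An \emph{embedding} of an incidence plane $\G$ in a geometry $\Pi$
maps points to points and lines to lines, preserving the relations
$P\ne Q$, $P\in l$, and $P\notin l$. We use the same names for elements of
$\G$ and their images.
\bul An \emph{extension} of $\G$ is a weak projective plane $\Pi$, with an
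embedding of $\G$, such that points of $\G$ distinct in $\Pi$ are distinct
in $\G$. It is a \emph{projective extension} if $\Pi$ is a projective plane.
\end{defn}

Points of $\G$ are then equal, on a line of $\G$, or outside it, in the
extension exactly when they are so in $\G$. The plane constructed in [M14]
is an extension in this sense.

An incidence plane is \emph{discrete} if any two points are equal or
distinct, any point is on or outside any line, and any two lines intersect
or are parallel. For such a plane the classical construction gives a
projective extension.

\emph{Omniscience principles.} The \emph{law of excluded middle} (LEM)
asserts ``$S$ or $\neg S$'' for every statement $S$; equivalently, every
statement is stable. The \emph{weak law} (WLEM) asserts ``$\neg S$ or
$\neg\neg S$''. Now restrict $S$ to statements ``$\alpha_n=1$ for some
$n$'', where $\alpha$ is a binary sequence with at most one term $1$. The
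two laws become LPO and WLPO, and the stability of all such $S$ is
Markov's principle MP. These three principles may equivalently be stated
with $S$ of the form $c\ne0$, for $c\in\R$.

\section{An extension for every plane}

Let $\G$ be an incidence plane. A \emph{regular point} is a point of $\G$
or the class $l^*$ of parallels to a line $l$. A \emph{regular line} is a
line of $\G$ or the line at infinity $\iota$. Incidence has its classical
definition. Equality and incidence of regular elements are stable.

\begin{defn}~
\bul A \emph{w-point} is a set $X$ of regular points, with stable
membership, such that $\neg\neg(X\text{ is a singleton})$. A \emph{w-line}
is a set of regular lines with the same properties. Regular elements are
identified with their singletons.
\bul A w-point $X$ lies on a w-line $\lambda$ if each member of $X$ lies
on each member of $\lambda$.
\bul We write $X\ne Y$ if $\neg(X=Y)$, and $P\ne Q$ whenever $P\in X$ and
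$Q\in Y$ are points of $\G$.
\end{defn}

\begin{thm}\label{general}
The w-points and w-lines form an extension of $\G$ satisfying P5. Any two
w-points lie on a w-line, and any two w-lines have a common w-point. If
$\neg(X\notin\lambda)$, then $X$ lies on $\lambda$.
\end{thm}

\begin{proof}
(i) Equality and incidence remain stable. To prove a stable statement
about finitely many w-points and w-lines, we may assume that they are
regular and argue by cases. Thus P2 follows as in the classical
completion. Likewise, w-lines with the same w-points are equal, so they
may be regarded as sets of w-points.

On points of $\G$ the new inequality is the given one, and on other pairs
of regular points it is the negation of equality. Hence it is tight. If
$P\notin l$ in $\G$, then $P$ is distinct from every w-point on $l$, so
$\G$ is embedded. If a regular point is not on a regular line, and they do
not both belong to $\G$, the point lies outside the line. The last
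assertion of the theorem now follows by cases.

(ii) Suppose $\neg\neg$(exactly one regular point has the property
$\varphi$). Then $\{P:\neg\neg\varphi(P)\}$ is a w-point, and similarly
for lines. Thus w-points and w-lines may be defined by classical case
distinctions.

Take $A,B,C$ as in G3, and put $a_0=\overline{AB}$, $b_0=\overline{AC}$,
$c=\overline{BC}$. Let $a_1$ be the parallel to $a_0$ through $C$, and
$b_1$ the parallel to $b_0$ through $B$. Define the join of $X$ and $Y$ as
usual if they are unequal. If they are equal, take the parallel to $a_0$
through $X$ when $X$ is in $\G$, and $\iota$ otherwise. Define the meet of
$\lambda$ and $\mu$ as usual if they are unequal. If they are equal, take
$\lambda^*$ when $\lambda$ is in $\G$, and $a_0^*$ otherwise.

(iii) For P5, given $\lambda$, define four w-points by the following cases.
\[
\begin{array}{l|cccc}
 & X_0&X_1&X_2&U\\ \hline
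\lambda=\iota & a_0^*&b_0^*&c^*&A\\
\lambda\text{ in }\G\text{, intersecting }a_0
 &\lambda\cap a_0&\lambda\cap a_1&\lambda^*&a_0^*\\
\lambda\text{ in }\G\text{, parallel to }a_0
 &\lambda\cap b_0&\lambda\cap b_1&\lambda^*&b_0^*
\end{array}
\]
If $Y$ lies on $\lambda$, then $U$ and $Y$ are not equal and are not both
in $\G$. Hence $U\notin\lambda$. The $X_i$ lie on $\lambda$, no two are
equal, and $X_2$ is not in $\G$.

It remains to show $P\ne Q$ when $X_0=P$ and $X_1=Q$ are in $\G$. Project
$P$ to $P'\in a_0$, and $Q$ to $Q'\in a_1$, along parallels to $b_0$. Since
$P'\ne Q'$, we have $P\ne Q$, or $P\ne P'$, or $Q\ne Q'$. Each of the last
two alternatives excludes the first two rows of the table. By stability it
gives $P\in b_0$ and $Q\in b_1$, so again $P\ne Q$.
\end{proof}

\begin{cor}\label{denial}~

(a) If $\neg(P=Q)$ implies $P\ne Q$ in $\G$, then $\G$ has an extension
satisfying P1--P5.

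(b) If WLEM holds, then $\G$ embeds in a projective plane.
\end{cor}

\begin{proof}
Give the w-points the inequality $\neg(X=Y)$. Then ``outside'' means ``not
on'', so P2 and P4 are stable and follow by cases. Axioms P1, P3, and P5
persist, and $\G$ is still embedded. In (a) the inequality on $\G$ is
unchanged. In (b) equality of w-points, being stable, is decidable, which
gives cotransitivity.
\end{proof}

\section{Lines of two types}

A \emph{field} will be a nontrivial commutative ring in which
noninvertible elements are zero, and in which $a$ or $b$ is invertible
whenever $a+b$ is. We write $a\ne b$ when $a-b$ is invertible. Two pairs
are distinct if they are distinct in some coordinate.

\begin{defn}
An \emph{admissible pair} $(F,\chi)$ is a field $F\supset\Q$ and a function
$\chi(a,b)\in\{0,1\}$, defined for $(a,b)\ne(0,0)$ in $F^2$, such that:

(1) If $(a,b)\ne(0,0)$, then $a^2-2b^2\ne0$.

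(2) If $\chi(a,b)\ne\chi(c,d)$, then $ad\ne bc$.

(3) $\chi(1,1)=0$.
\end{defn}

Fix such a pair. By (2), $\chi(ca,cb)=\chi(a,b)$ for $c\ne0$. Let
$E=F\oplus F\theta$, with $\theta^2=2$. For $x=a+b\theta$ put
$\bar x=a-b\theta$ and $Nx=x\bar x$. By (1), $x$ is invertible exactly when
$(a,b)\ne(0,0)$, so $E$ is a field.

There are two coordinate planes $\A_0$ and $\A_1$ on the point set $E^2$.
Their lines are, respectively,
\[
Ax+By=C\qquad\text{and}\qquad Ax+B\bar y=C,\qquad (A,B)\ne(0,0).
\]
The map $(x,y)\mapsto(x,\bar y)$ interchanges them. Both are incidence
planes, by the usual linear algebra; see [M07]. In $\A_0$ a point lies
outside a line exactly when $Ax+By\ne C$, and two lines intersect exactly
when the determinant of their direction vectors is invertible.

Both planes also satisfy H. Indeed, let $f=0$ and $g=0$ be distinct lines
of $\A_0$, with $f(P)\ne0$. The two coefficient triples have an invertible
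$2\times2$ minor, so $h=f(P)g-g(P)f$ has an invertible coefficient. Since
$h(P)=0$, one of its linear coefficients is invertible, and $h=0$ is the
required line.

\begin{defn}~
\bul The \emph{type} of a vector $(x,y)\ne(0,0)$ is $\chi(Nx,Ny)$.
\bul The \emph{type} of either line displayed above is $\chi(NB,NA)$. This
is the type of the difference of any two distinct points on the line.
\bul The geometry $\G(F,\chi)$ has point set $E^2$. Its lines are the
lines of $\A_0$ of type $0$ and the lines of $\A_1$ of type $1$.
\end{defn}

The relations \emph{outside}, \emph{intersect}, and \emph{parallel} depend
only on the point sets concerned, so they have the same meaning in all
three geometries.

\begin{lem}\label{types}
Let each of $l,m$ be a line of $\A_0$ or of $\A_1$.

(a) If $l$ and $m$ have different types, they intersect.

(b) If $P\in l$, $Q\ne P$, and $Q-P$ differs in type from $l$, then
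$Q\notin l$.
\end{lem}

\begin{proof}
If $(x,y)$ and $(x',y')$ have different types, condition (2) gives
\begin{equation}\label{norms}
N(x'y)\ne N(xy').
\end{equation}
Hence $x'y\ne xy'$. This proves (a) for two lines of $\A_0$, and by
symmetry for two lines of $\A_1$. For (b), join $P$ and $Q$ in the plane
$\A_i$ to which $l$ belongs. The join intersects $l$, and L1 applies.

Finally let
\[
l=P+\{(\lambda x,\lambda y):\lambda\in E\},\qquad
m=Q+\{(\mu x',\bar\mu y'):\mu\in E\},
\]
and write $Q-P=(u,v)$. To find a common point we solve
\[
\lambda x+\mu x'=u,\qquad \lambda y+\bar\mu y'=v.
\]
Put $r=x'y$, $s=xy'$, and $\gamma=uy-vx$. By \eqref{norms} we may define
\[
\mu=\frac{\bar r\gamma+s\bar\gamma}{Nr-Ns}.
\]
Then $r\mu-s\bar\mu=\gamma$, that is, $(u-\mu x')y=(v-\bar\mu y')x$. Since
$x$ or $y$ is invertible, a suitable $\lambda$ exists. The lines are
distinct by (b), applied to the common point and a point of $m$ distinct
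from it.
\end{proof}

\begin{thm}\label{andre}
$\G(F,\chi)$ is an incidence plane satisfying H, with infinitely many
mutually distinct points on each line. It is a translation plane: every
translation of $E^2$ carries each line to a parallel line.
\end{thm}

\begin{proof}
A line through distinct points $P,Q$ must have the type $i$ of $Q-P$, so
G1 follows from G1 in $\A_i$. Parallel lines have the same type, by
Lemma~\ref{types}(a), and translations preserve type. This gives G2 and
the assertion about translations. The coordinate axes belong to both
$\A_i$, and hence to $\G(F,\chi)$; this gives G3. The line through $P$ and
$Q$ contains $P+q(Q-P)$ for every $q\in\Q$.

In L1, if both lines have type $i$, use $\A_i$. Otherwise $Q-P$ differs in
type from one of them, and Lemma~\ref{types}(b) applies. In L2, if all
three lines have type $i$, use $\A_i$. Otherwise the third line differs in
type from $l$ or $m$, and intersects that line.

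For H, let $l\ne m$ and $P\notin l$. If $l$ and $m$ have a common point,
join it to $P$. This covers lines of different types. If both have type
$i$, take the line $n$ given by H in $\A_i$. Either $n$ has type $i$, and
we are done, or it intersects $l$. In the latter case $l\cap m=l\cap n$
has a point, and the first construction applies.
\end{proof}

\section{Tests}

We next describe a short sequence of joins and meets, depending on a
statement $S$. In an extension with the triangle axiom it can be carried
out without deciding $S$, and it ends at a point distinct from the origin.
If $S$ holds, it ends at a point $(w,0)$ whose distinctness from the
origin implies $S$.

\begin{defn}
A \emph{test for $S$} in an admissible pair consists of
$\varepsilon,w\in F$ and $t\in E$ such that:

(T1) $\chi(1,\varepsilon^2)=\chi(Nt,1)=0$.

(T2) If $w\ne0$, then $S$.

(T3) If $S$, there is $z\in F$ such that, with $\eta=z^2-2$, the elements
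$\varepsilon$, $z$, and $2z+\eta$ are invertible, and
\begin{gather*}
t=\varepsilon(1+z+\theta),\qquad
w=\frac{\eta}{\varepsilon z(2z+\eta)},\\
\chi(1+2z+\eta,1)=1,\qquad \chi(-2,z^2)=0.
\end{gather*}
\end{defn}

Given a test, condition (3) and (T1) show that the following are lines of
$\G(F,\chi)$:
\begin{gather*}
m_1:\ y=0,\qquad m_2:\ x=0,\qquad m_3:\ y=x,\qquad m_4:\ y=-x,\\
l_1:\ \varepsilon x+y=1,\qquad l_2:\ x+ty=1,\qquad l_3:\ x-\bar ty=1.
\end{gather*}
The $m_i$ are mutually distinct and pass through the origin $O$, which
lies outside each $l_i$.

\begin{lem}\label{table}
Suppose $S$ holds. Put $\kappa=1/(\varepsilon(2z+\eta))$ and
$\xi=\kappa(z-\theta)$. Then
\[
k_1:\ \varepsilon x+\bar t\bar y=1,\qquad
k_2:\ \varepsilon x-t\bar y=1,\qquad
k_3:\ zx+\theta y=\kappa\eta
\]
are lines of $\G(F,\chi)$, and the following incidences hold.
\[
\begin{array}{ll@{\qquad\qquad}ll}
(1/\varepsilon,0)&\text{on }m_1,l_1,k_1,k_2&
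(\xi,\xi)&\text{on }m_3,k_1,k_3\\
(0,1/t)&\text{on }m_2,l_2,k_1&
(\bar\xi,-\bar\xi)&\text{on }m_4,k_2,k_3\\
(0,-1/\bar t\,)&\text{on }m_2,l_3,k_2&
(w,0)&\text{on }m_1,k_3
\end{array}
\]
\end{lem}

\begin{proof}
The $\theta$-coordinate of $t$ is $\varepsilon$, so $t$ is invertible.
Since $Nt=\varepsilon^2(1+2z+\eta)$ and $N\theta=-2$, the lines $k_1,k_2$
have type $1$, and $k_3$ has type $0$. The left column is immediate. The
right column follows from $zw=\kappa\eta$, the identities
\[
\varepsilon\xi+\bar t\bar\xi
=\varepsilon\kappa\bigl[(z-\theta)+(1+z-\theta)(z+\theta)\bigr]=1,
\qquad (z+\theta)\xi=\kappa\eta,
\]
and their conjugates.
\end{proof}

\begin{lem}\label{transversal}
Let an incidence plane $\G$ be embedded in a weak projective plane $\Pi$
satisfying P4. Let $l,m,n$ be lines of $\G$ through a point $O$ of $\G$,
with $l\ne m$. Let $A\in l$ and $B\in m$ be points of $\Pi$ distinct from
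$O$. Then $A\ne B$, and $\overline{AB}$ meets $n$ in a unique point, which
is distinct from $O$.
\end{lem}

\begin{proof}
Choose $C\in m$ in $\G$ with $C\ne O$. By L1, $C\notin l$, and this holds
also in $\Pi$. Axiom P4 for $O,A,C$ gives $A\notin m$; in particular,
$A\ne B$. Axiom P4 for $B,O,A$ then gives $O\notin\overline{AB}$. Thus
$n\ne\overline{AB}$, and their common point is distinct from $O$.
\end{proof}

\begin{thm}\label{key}
Let $(F,\chi)$ have a test for $S$, and let $\G(F,\chi)$ be embedded in a
weak projective plane $\Pi$ satisfying P4.

(a) If $\Pi$ is an extension, then $S$ is stable.

(b) If $\Pi$ is cotransitive, then $\neg S$ or $\neg\neg S$.
\end{thm}

\begin{proof}
Since $O$ lies outside each $l_i$, axiom P3 gives points
\[
X=m_1\cap l_1,\qquad Y=m_2\cap l_2,\qquad Y'=m_2\cap l_3
\]
of $\Pi$, all distinct from $O$. Three applications of
Lemma~\ref{transversal} give
\[
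Z=\overline{XY}\cap m_3,\qquad Z'=\overline{XY'}\cap m_4,\qquad
W=\overline{ZZ'}\cap m_1,
\]
again distinct from $O$. If $S$ holds, uniqueness of joins and meets
identifies $X,Y,Y'$ with the left column of Lemma~\ref{table}, and then
$Z,Z',W$ with the right column. Writing $V=(w,0)$, we have shown that
\[
W\ne O,\qquad\text{and}\qquad S\text{ implies }W=V.
\]

(a) Assume $\neg\neg S$. By tightness $W=V$, so $V\ne O$ in $\Pi$. Since
$\Pi$ is an extension, $w\ne0$, and (T2) gives $S$.

(b) Either $V\ne W$ or $V\ne O$ in $\Pi$. The first alternative gives
$\neg S$. The second gives $\neg\neg S$, because $\neg S$ implies $w=0$
by (T2).
\end{proof}

\section{Projective extensions}

We apply Theorem~\ref{key} to two fields. In both, $\chi(a,b)$ records
whether the value of $a/b$ lies in the interval $J=(\sqrt2,4\sqrt2)$. This
interval contains $1+2\sqrt2$, and none of $-1,0,1$.

\begin{thm}\label{lem}
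The following are equivalent.

(a) LEM.

(b) Every incidence plane has a projective extension.

(c) Every translation plane satisfying H has an extension satisfying the
triangle axiom.
\end{thm}

\begin{proof}
Under LEM every incidence plane is discrete, so (a) implies (b). Clearly
(b) implies (c). Assume (c), and let $S$ be a statement with $\neg\neg S$.
We prove $S$.

(i) Let $K=\Q(\zeta)$ be the field of rational functions. Let $R$ consist
of those $f\in K$ which have no pole at $\sqrt2$ and have
$f(\sqrt2)\in\Q$. An element of $R$ is invertible in $R$ exactly when this
value is nonzero. Consider the subring
\[
F=\{f\in K: f\in R\text{ or }S\}.
\]
Given finitely many elements of $F$, either they all lie in $R$, or $S$
holds and $F=K$. Applying this to an element and its inverse, we see that
if $f$ is invertible in $F$, then either $S$ holds, or $f\in R$ and
$f(\sqrt2)\ne0$.

It follows that an invertible sum has an invertible term. If $f$ is
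noninvertible and is not the zero function, then $\neg S$, a
contradiction. Equality in $K$ is decidable, so noninvertible elements
are zero. Thus $F$ is a field.

(ii) Put $\chi(a,b)=1$ if $b$ is not the zero function and $a/b$ has a
finite value at $\sqrt2$ lying in $J$. Otherwise put $\chi(a,b)=0$. This
is decidable, as the values lie in $\Q(\sqrt2)$. Condition (3) is clear.

If $S$ holds, (1) and (2) hold because $2$ is not a square in $K$ and
$\chi$ depends only on the ratio. So we may assume that the pairs in (1)
and (2) lie in $R^2$ and have nonzero values in $\Q^2$. Then $\chi$ depends
only on the ratio of the values. Hence $a^2-2b^2$ in (1), and $ad-bc$ in
(2), have nonzero values and are invertible. The pair is admissible.

(iii) In $K$ put
\[
\varepsilon=\zeta^2-2,\qquad z=\frac{\zeta^2+2}{2\zeta},\qquad
\eta=z^2-2=\frac{\varepsilon^2}{4\zeta^2}.
\]
The value of $z$ at $\sqrt2$ is $\sqrt2$. Therefore $\varepsilon$,
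$\varepsilon z$, and
\[
w=\frac{\eta}{\varepsilon z(2z+\eta)}
 =\frac{\varepsilon}{4\zeta^2z(2z+\eta)}
\]
have value $0$, and belong to $R$. Put
$t=\varepsilon+\varepsilon z+\varepsilon\theta\in E$. Condition (T1) holds
because $1/\varepsilon^2$ has a pole and $Nt$ has value $0$. Condition
(T2) follows from (i). If $S$ holds, then $z\in F$, and (T3) holds because
$1+2z+\eta$ and $-2/z^2$ have values $1+2\sqrt2$ and $-1$.

By Theorem~\ref{andre}, hypothesis (c) applies to $\G(F,\chi)$.
Theorem~\ref{key}(a) now gives $S$.
\end{proof}

The plane in this proof depends on $S$. The next field gives one plane
containing tests for all binary sequences.

\begin{defn}
Let $\F$ be the set of real numbers $x$ for which there are an integer $k$
and a rational sequence $(r_n)$, converging to $x$, with $r_{n+1}\ne r_n$
for at most $k$ indices $n$. For real $a,b$ put
\[
g(a,b)=(a-\sqrt2\,b)(4\sqrt2\,b-a).
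\]
\end{defn}

\begin{lem}\label{realfield}
$\F$ is a field, with the inequality of $\R$. If $(a,b)\ne(0,0)$ in
$\F^2$, then $g(a,b)\ne0$. Setting $\chi(a,b)=1$ when $g(a,b)>0$, and
$\chi(a,b)=0$ when $g(a,b)<0$, gives an admissible pair.
\end{lem}

\begin{proof}
Sums and products are formed termwise. If $x\ne0$, discard an initial
segment of its sequence and invert termwise. Thus $\F$ is a field.

We show that $x\ne\sqrt2$ for $x\in\F$, by induction on $k$. Either
$|x-r_1|<|\sqrt2-r_1|$, and we are done, or $|x-r_1|>0$. In the second case
$r_n\ne r_1$ for some $n$. Then $k>0$, and the sequence beginning at $r_n$
changes at most $k-1$ times.

If $b\ne0$, apply this to $\pm a/b$ to obtain $a^2-2b^2\ne0$. If $a\ne0$,
then $a^2-2b^2\ne0$ or $b\ne0$. This proves (1). Applying (1) to $(a,b)$
and $(a,4b)$ gives $g(a,b)\ne0$.

Note that $g(a,b)>0$ exactly when $b\ne0$ and $a/b\in J$; this gives (3).
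If $g(a,b)>0>g(c,d)$, then
\[
g(ad/b,d)=(d/b)^2g(a,b)\ge0>g(c,d).
\]
Since $g$ is a polynomial, $ad/b\ne c$. This proves (2).
\end{proof}

Write $\T=\G(\F,\chi)$. By Theorem~\ref{andre} it is a translation plane
satisfying H.

\begin{lem}\label{realtest}
Let $(\alpha_n)_{n\ge1}$ be a binary sequence with at most one term $1$.
Then $(\F,\chi)$ has a test for the statement ``$\alpha_n=1$ for some
$n$''.
\end{lem}

\begin{proof}
Choose rationals $z_n$ with $|z_n-\sqrt2|<100^{-n}$, and put
\[
\varepsilon_n=10^{-n},\qquad \eta_n=z_n^2-2,\qquad
w_n=\frac{\eta_n}{\varepsilon_nz_n(2z_n+\eta_n)}.
\]
Then $0<|\eta_n|<3\cdot100^{-n}$, $0<|w_n|<10^{-n}$, and
$3<1+2z_n+\eta_n<4$. Define
\[
\varepsilon=\sum\alpha_n\varepsilon_n,\qquad w=\sum\alpha_nw_n,\qquad
t=\Bigl(\sum\alpha_n\varepsilon_n(1+z_n)\Bigr)+\varepsilon\theta.
\]
Each series converges and its partial sums change at most once, so each
sum lies in $\F$. We have $0\le\varepsilon^2\le1/100$ and $0\le Nt\le4/100$,
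which gives (T1). If $w\ne0$, some partial sum is nonzero, which gives
(T2). If $\alpha_n=1$, then $z=z_n$ satisfies (T3).
\end{proof}

\begin{thm}\label{single}~

(a) $\T$ has an extension satisfying the triangle axiom if and only if MP
holds.

(b) $\T$ embeds in a projective plane if and only if WLPO holds.

(c) $\T$ has a projective extension if and only if LPO holds.
\end{thm}

\begin{proof}
In each part the principle is necessary, by Theorem~\ref{key} and
Lemma~\ref{realtest}. For (c), use the fact that MP and WLPO together give
LPO.

Conversely, assume MP. Applied to the squared distance in $\R^4$, it shows
that $\neg(P=Q)$ implies $P\ne Q$ in $\T$, and Corollary~\ref{denial}(a)
applies. Under LPO, the plane $\T$ is discrete.

Finally assume WLPO. Equality in $\F$ is then decidable, and a product of
elements not equal to zero is not zero. So $\F$ has a field of fractions
$K$, in which each element is zero or invertible. Condition (1) passes to
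$K$ by clearing denominators and double negation. For $a,b\in\F$ not both
zero, WLPO decides whether $g(a,b)\le0$. Put $\chi(a,b)=0$ if so, and
$\chi(a,b)=1$ if not. This agrees with the earlier definition and depends
only on the ratio, so it defines an admissible pair $(K,\chi)$. Reading
the equations of lines over $K$ embeds $\T$ in the discrete plane
$\G(K,\chi)$, and hence in a projective plane.
\end{proof}

\noindent\emph{Notes for Theorem \ref{single}.}

(i) WLPO is false both in intuitionistic and in recursive mathematics; see
[BR87]. In either setting, $\T$ embeds in no projective plane.

(ii) Classically $\F=\Q$, and $\T$ is an ordinary Andr\'e plane over
$\Q(\sqrt2)$.

\medskip

We now treat Heyting's own extension directly. Its \emph{p-points} are the
sets
\[
\mathfrak P(l,m)=\{n: n\cap l=l\cap m\text{ or }n\cap m=l\cap m\},
\qquad l\ne m.
\]
Two p-points are distinct if a line in one is distinct from every line in
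the other. The \emph{p-line} joining distinct p-points
$\mathfrak X,\mathfrak Y$ consists of the p-points $\mathfrak Z$ for which
$\mathfrak Z\cap\mathfrak X$ or $\mathfrak Z\cap\mathfrak Y$ equals
$\mathfrak X\cap\mathfrak Y$. A line of the original plane is identified
with the set of p-points containing it.

\begin{thm}\label{heyting}
If any two distinct p-lines in the Heyting extension of $\T$ have a common
p-point, then LPO holds.
\end{thm}

\begin{proof}
Given $\alpha$, use the test of Lemma~\ref{realtest}. Put
$\mathfrak X=\mathfrak P(m_1,l_1)$ and $\mathfrak Y=\mathfrak P(m_2,l_2)$.

(i) Let $k$ be $m_2$ or $m_3$; it intersects both $m_1$ and $l_1$. Let
$h\in\mathfrak X$, so that $h\cap j=m_1\cap l_1$, where $j$ is $m_1$ or
$l_1$. By L2, $h$ intersects $k$ or $j$. In the second case $h$ contains a
point of $m_1\cap l_1$. This point is distinct from $O$, and so lies
outside $k$ by L1. In both cases $h\ne k$. Thus $\mathfrak X$ is distinct
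from every p-point containing $m_2$ or $m_3$. In particular
$\mathfrak X\ne\mathfrak Y$, and their join is distinct from the p-line
$m_3$.

(ii) Let $\mathfrak P(l,m)$ be common to these two p-lines. Suppose
$\alpha_n=1$. Then the line $k_1$ of Lemma~\ref{table} belongs to
$\mathfrak X\cap\mathfrak Y$. So $\mathfrak P(l,m)$ contains $k_1$ and
$m_3$, which intersect at $(\xi_n,\xi_n)$, where
\[
\xi_n=\frac{z_n-\theta}{\varepsilon_n(2z_n+\eta_n)},\qquad
\xi_n^{-1}=\frac{z_n+\theta}{z_nw_n}.
\]
If $l$ and $m$ were parallel, all members of $\mathfrak P(l,m)$ would be
parallel. If they intersect, their common point lies on every member. By
stability, $l$ and $m$ both pass through $(\xi_n,\xi_n)$.

(iii) Now drop the supposition $\alpha_n=1$. One of $l,m$, say $l$, is
distinct from $m_3$. If $l$ has type $1$, it intersects $m_3$ at a point
$(u,u)$. If it has type $0$, with equation $Ax+By=C$, then $A+B$ or $C$ is
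invertible; put $u=C/(A+B)$ or $u=(A+B)/C$ accordingly. In every case we
have found $u\in E$ such that, for all $n$,
\[
\alpha_n=1\quad\text{implies}\quad u=\xi_n\ \text{ or }\ u=\xi_n^{-1}.
\]
The $\theta$-coordinates of $\xi_n$ and of $\xi_n^{-1}$ both tend to
infinity in absolute value. Hence we can find $n_0$ such that $\alpha_n=0$
for all $n>n_0$, and LPO follows.
\end{proof}

\section{Cotransitivity}

The triangle axiom was essential in Theorem~\ref{key}. A different plane
shows that cotransitivity cannot be obtained even without it.

\begin{thm}\label{wlem}
The following are equivalent.

(a) WLEM.

(b) Every incidence plane embeds in a projective plane.

(c) Every incidence plane embeds in a cotransitive weak projective plane.
\end{thm}

\begin{proof}
In view of Corollary~\ref{denial}(b), we need only show that (c) implies
(a). Let $S$ be any statement, and let $D$ be ``$S$ or $\neg S$''.

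(i) \emph{Two discrete planes.} Let $R$ now be the ring of rationals with
denominator prime to $5$. An \emph{$R$-point} is a point of $R^2$, and an
\emph{$R$-line} is a line of $\Q^2$ containing an $R$-point. Such a line
has an equation $Ax+By=C$ over $R$, with $A$ or $B$ a unit. Thus
$R$-points and $R$-lines reduce modulo $5$ to points and lines of the
affine plane of order $5$. Each point of a reduced line lifts to an
$R$-point of the line. Put $U=(1,1)$, and consider the $R$-lines
\[
a:\ y=0,\qquad a':\ 5x+y=1,\qquad b:\ x=0,\qquad b':\ x+5y=1.
\]

Let $\HH_1$ be the plane $\Q^2$. To construct $\HH_2$, begin with the
$R$-points, the $R$-lines, and the points and line at infinity of $\Q^2$,
with their usual incidences. Add a point $X_0$ on $a$ and $a'$, a point
$Y_0$ on $b$ and $b'$, and a line $M$ through $X_0,Y_0,U$, with no other
new incidences. Neither pair $a,a'$ nor $b,b'$ previously had a common
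point, and $U$ is on none of these four lines. Hence two lines still have
at most one common point.

Form the free completion [Ha43]: alternately adjoin a line for each pair
of unjoined points, and a point for each pair of lines that do not meet.
Equality, incidence, and the existence of joins and meets are decidable at
the start. They remain so: after a line step all points are joined, and a
new line meets another line exactly when one of its two points lies on
that line; the point step is dual. Deleting the line at infinity and its
points from the union gives a discrete incidence plane $\HH_2$. The
$R$-points and $R$-lines have the same incidences and parallelism in
$\HH_2$ as in $\HH_1$.

(ii) \emph{The plane $\G$.} Its points and lines are the $R$-points and
$R$-lines, together with all those of $\HH_1$ if $S$, and all those of
$\HH_2$ if $\neg S$. Equality and incidence are inherited, and are
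decidable. Each line is identified with the set of points of $\G$ on it.
Put $P\ne Q$ if $P,Q$ are $R$-points with different reductions, or if $D$
holds and $\neg(P=Q)$.

If $D$ holds, $\G$ is $\HH_1$ or $\HH_2$, and satisfies all the axioms.
Since $\neg\neg D$, the following stable statements hold in any case:
tightness, uniqueness in G1 and G2, and the parallelism in $\G$ of
$R$-lines parallel in $\Q^2$. In checking the rest we may assume that the
data are $R$-points and $R$-lines, since otherwise they supply $D$. The
rational join and the rational parallel then give existence in G1 and G2.

For such data, each of the relations
\[
P\ne Q,\qquad P\notin l,\qquad l\text{ intersects }m
\]
follows from the same relation between the reductions, and implies either
that relation or $D$. For $P\ne Q$ this is the definition. If the reduction
of $P$ is off that of $l$, then $P$ is distinct from every point of $l$.
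If it is on that of $l$, lift it to an $R$-point $Q\in l$; then
$P\notin l$ gives $P\ne Q$, and hence $D$. If the reductions of $l,m$
intersect, the lines are distinct and their determinant is a unit, so they
meet in an $R$-point. Conversely, if $l,m$ intersect, a common point and a
point of one outside the other either supply $D$ or show that the
reductions intersect.

Cotransitivity, G3, L1, and L2 now follow from their validity in the plane
of order $5$. Thus $\G$ is an incidence plane.

(iii) \emph{The embedding.} Embed $\G$ in a cotransitive weak projective
plane. The origin lies outside $a'$ and $b'$, so the points $X=a\cap a'$
and $Y=b\cap b'$ exist there. Since $U\notin a$, we have $U\ne X$. Since
$U\notin b$, the point $W=\overline{UX}\cap b$ exists. The $R$-point
$B=(0,-1/4)$ lies outside $b'$, so $B\ne Y$.

If $S$ holds, then $X=(1/5,0)$, and a calculation in $\Q^2$ gives $W=B$.
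If $\neg S$ holds, then $X=X_0$, $Y=Y_0$, and $\overline{UX}=M$, so $W=Y$.
By cotransitivity, $W\ne B$ or $W\ne Y$. Hence $\neg S$ or $\neg\neg S$.
\end{proof}

\noindent\emph{Note for Theorem \ref{wlem}.} In particular, the statement
that every incidence plane has a cotransitive extension implies WLEM. It
follows from LEM; we have not determined its exact strength.

\section*{References}

\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

[A54] J. Andr\'e, \"Uber nicht-Desarguessche Ebenen mit transitiver
Translationsgruppe, Math. Z. 60 (1954), 156--186.

[BB85] E. Bishop and D. Bridges, \emph{Constructive Analysis.}
Springer-Verlag, Berlin, 1985.

[BR87] D. Bridges and F. Richman, \emph{Varieties of Constructive
Mathematics.} Cambridge University Press, Cambridge, 1987.

[D63] D. van Dalen, Extension problems in intuitionistic plane projective
geometry I, II, Indag. Math. 25 (1963), 349--383.

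[E90] E. Eisele, Topological ternary fields not belonging to a topological
projective plane, Abh. Math. Sem. Univ. Hamburg 60 (1990), 257--264.

[Ha43] M. Hall, Projective planes, Trans. Amer. Math. Soc. 54 (1943),
229--277.

[H59] A. Heyting, Axioms for intuitionistic plane affine geometry, in
L. Henkin, P. Suppes, A. Tarski (eds.), \emph{The Axiomatic Method.}
North-Holland, Amsterdam, 1959, 160--173.

[K16] A. Kryftis, A constructive approach to affine and projective planes,
arXiv:1601.04998.

[Ma79] F. Machala, \"Uber projektive Erweiterung affiner Klingenbergscher
Ebenen, Czechoslovak Math. J. 29 (1979), 116--129.

[M07] M. Mandelkern, Constructive coordinatization of Desarguesian planes,
Beitr\"age Algebra Geom. 48 (2007), 547--589.

[M13] M. Mandelkern, The common point problem in constructive projective
geometry, Indag. Math. (N.S.) 24 (2013), 111--114.

[M14] M. Mandelkern, Constructive projective extension of an incidence
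plane, Trans. Amer. Math. Soc. 366 (2014), 691--706.

\endgroup
\end{document}
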